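# Low-Noise Asymptotics of Guessing With a Few Bits of Help and the Greedy Dictator Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract**—A guesser must identify a memoryless sequence, and a helper who sees it through a memoryless channel may send one of $M$ messages. The guessing ratio of Weinberger and Shayevitz [*Entropy*, vol. 22, no. 1, art. 39, 2020] is the best factor by which this message reduces the $\rho$-th guessing moment. It equals $M^{-\rho}$ when there is no noise. We determine the excess over this value, up to constant factors, for every finite source and channel and all $M$ and $\rho$. In terms of a single-letter noise parameter $\delta$, the excess has order $\delta\ln\ln(1/\delta)/\ln(1/\delta)$ for uniform sources and $\delta^{\max\{1/2,\,1/(1+\rho)\}}$ for all other sources. As an application, we disprove the conjecture that sending the first unerased bit is optimal over the binary erasure channel. For every $\rho$, this helper misses the optimal order as the erasure probability vanishes. We also show that it is exactly optimal at erasure probability $1/2$, where the guessing ratio is $2/(2+\rho)$.

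## I. Introduction

In the guessing problem of Massey [1] and Arıkan [2], candidates for a random vector $X^n$ are tested one at a time, and the cost is the $\rho$-th moment of the number of tests. Weinberger and Shayevitz [3] asked how much this cost can be reduced by a fixed number of bits computed from a noisy observation $Y^n$. Such help leaves the guessing exponent unchanged, so its value is measured by the ratio of the moments with and without help.

For a uniform binary source and a binary symmetric channel (BSC), they evaluated the Dictator and Majority helpers and proved maximum-entropy and Fourier-analytic converse bounds. For the binary erasure channel (BEC), they proposed the *Greedy Dictator*, which sends the first unerased bit, and conjectured that it is optimal for all erasure probabilities and all moments.

These bounds leave the effect of weak noise undetermined. For one bit and $\rho=1$, the better converse bound in [3] tends to $1/\mathrm e$ as the noise vanishes, whereas the noiseless ratio is $1/2$. The bounds also do not cover non-uniform sources.

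### A. Main Contributions

Let $\gamma_{\rho,M}(P,W)$ be the guessing ratio for a source $P$, a channel $W$, and $M$ messages. Let $\delta=\delta(W)$ be the least error probability with which a nontrivial yes/no question about a uniform input letter can be answered from the output letter. We prove that, as $\delta\to0$,

$$
\gamma_{\rho,M}(P,W)-M^{-\rho}\asymp
\begin{cases}
\delta\,\dfrac{\ln\ln(1/\delta)}{\ln(1/\delta)} & \text{if } P \text{ is uniform},\\[2mm]
\delta^{\max\{1/2,\;1/(1+\rho)\}} & \text{otherwise}.
\end{cases}
\tag{1}
$$

The implied constants depend only on $(P,\rho,M)$, so (1) holds uniformly over all channels.

In the uniform case, Dictator, Majority, and Greedy Dictator all incur an excess at least linear in $\delta$. We improve on them with a helper that combines biased majority votes on blocks of geometrically increasing lengths. The matching converse shows that both logarithmic factors in (1) are necessary.

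For the BEC, (1) refutes the Greedy Dictator conjecture for every $\rho>0$. We further show that the conjecture holds for every $\rho$ at erasure probability $1/2$, and fails for $\rho=1$ at every erasure probability in $(1/2,1)$.

### B. Other Related Works

*1) Guessing With a Helper:* Graczyk, Lapidoth, Merhav, and Pfister [4] characterized the guessing exponent for a rate-limited helper. An exponent does not resolve the constant factors studied here. Burin and Shayevitz [5] and Ardimanov, Shayevitz, and Tamo [6] studied a different model, in which the noise acts on the helper's answer.

*2) Most Informative Boolean Functions:* Courtade and Kumar [7] conjectured that Dictator maximizes the mutual information between a uniform vector and one bit computed from its BSC output. Recent preprints give proofs of this conjecture [8], [9] and of its Hellinger strengthening [10]. We do not use these results, although (18) below is a non-sharp relative of the Hellinger inequality. By (1), Dictator does not have the analogous optimality for any guessing moment.

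*3) Isoperimetric Inequalities:* Our Lemma 3 is a functional variant of inequalities of Talagrand [11] and Eldan and Gross [12]. Its proof follows the semigroup method of [13]–[15]; see also [16]. We include a proof because we need real-valued functions, general alphabets, and one-sided gradient bounds. Our helper is a multiscale variant of the tribes function [17]. It uses the fact that a threshold on the maximum of $J$ Gaussian variables has geometric influences of order $\sqrt{\ln J}/J$ [18].

*4) Truncated Exponential Moments:* Lemma 5 rests on a two-sided Berry–Esseen estimate. The argument for its upper half is due to Polyanskiy, Poor, and Verdú [19, Lemma 47]. The argument for its lower half is that of Sakai and Tan [20, proof of Lemma 2].

### C. Paper Organization

Section II defines the guessing ratio and proves (1). Section III applies the results to erasure and symmetric channels, and Section IV lists the questions that remain. The auxiliary lemmas are proved in Appendices A–F.

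## II. Asymptotics of Guessing Ratios

### A. Definitions and an Integral Formula

Let $P$ have full support on an alphabet $\mathcal X$ of finite size $q\ge2$, and let $W$ be a channel from $\mathcal X$ to a finite alphabet $\mathcal Y$. Let $(X,Y)=(X^n,Y^n)$ consist of $n$ i.i.d. pairs with law $P(a)W(y\mid a)$. Fix $\rho>0$ and an integer $M\ge2$, and write

$$
\alpha:=\frac1{1+\rho},\qquad [M]:=\{1,\dots,M\}.
$$

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $(P,\rho,M)$ and may change from line to line. We write $u\asymp v$ if $cv\le u\le Cv$. Primes on random variables denote independent copies.

A *helper* is a map $f:\mathcal Y^n\to[M]$. Let $G_\rho(X^n\mid f)$ be the $\rho$-th moment of the position of $X^n$ when $\mathcal X^n$ is listed in decreasing order of conditional probability given $f(Y^n)$. Let $G_\rho(X^n)$ be the same moment for a constant helper.

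**Definition 1** (guessing ratio [3]).

$$
\gamma_{\rho,M}(P,W):=\limsup_{n\to\infty}\ \min_f\frac{G_\rho(X^n\mid f)}{G_\rho(X^n)} .
$$

For $\mathcal A\subset\mathcal X$, put $W(y\mid\mathcal A):=\sum_{a\in\mathcal A}W(y\mid a)$. The noise parameter is

$$
\delta=\delta(W):=\min_{\emptyset\ne\mathcal A\subsetneq\mathcal X}\ \frac1q\sum_{y\in\mathcal Y}\min\{W(y\mid\mathcal A),\,W(y\mid\mathcal A^{\mathrm c})\}. \tag{2}
$$

It satisfies $\delta\le1/q$, and we assume throughout that $\delta>0$.

Given a helper, define for $x\in\mathcal X^n$, $m\in[M]$, and $t>0$,

$$
h_m(x):=\mathbb P\{f(Y)=m\mid X=x\},
$$

$$
N(t):=\#\{x:P^n(x)>t\},\qquad N_m(t):=\#\{x:P^n(x)h_m(x)>t\}.
$$

With $\|\cdot\|$ denoting the norm of $L^{1+\rho}(0,\infty)$, set

$$
\Gamma_n(f):=\sum_{m=1}^M\left(\frac{\|N_m\|}{\|N\|}\right)^{1+\rho}. \tag{3}
$$

**Lemma 1.** *Uniformly over helpers $f$,*

$$
\frac{G_\rho(X^n\mid f)}{G_\rho(X^n)}=\Gamma_n(f)+\mathrm o(1)\qquad(\text{as } n\to\infty).
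$$

*Proof of Lemma 1:* See Appendix A. ∎

We will also use the estimate

$$
u^{1+\rho}-M^{-1-\rho}-(1+\rho)M^{-\rho}\Big(u-\frac1M\Big)\asymp\Big(u-\frac1M\Big)^2\qquad(0\le u\le1). \tag{4}
$$

It holds because the quotient of the two sides extends to a positive continuous function on $[0,1]$.

The helpers constructed in this section all have the following form. Fix a minimizer $\mathcal A$ in (2), and let

$$
Z_i:=\mathbf 1\{X_i\in\mathcal A\},\qquad \hat Z_i:=\mathbf 1\{W(Y_i\mid\mathcal A)\ge W(Y_i\mid\mathcal A^{\mathrm c})\}.
$$

Given $X=x$, the events $\{\hat Z_i\ne Z_i\}$ are independent, and each has probability at most $q\delta$. A map $\sigma:\{0,1\}^k\to[M]$ *induces* the helper $f(Y)=\sigma(\hat Z^k)$ for every $n\ge k$. If $z$ is the value of $Z^k$ at $x$, then

$$
\big|h_m(x)-\mathbf 1\{\sigma(z)=m\}\big|\le\xi(x):=\mathbb P\{\sigma(\hat Z^k)\ne\sigma(z)\mid X=x\}. \tag{5}
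$$

### B. Uniform Sources

**Theorem 1.** *Let $P$ be uniform, and put $\ell:=\mathrm e+\ln(1/\delta)$. For every channel $W$ with $\delta=\delta(W)>0$,*

$$
\gamma_{\rho,M}(P,W)-M^{-\rho}\asymp\delta\,\frac{\ln\ell}{\ell}.
$$

*Proof of Theorem 1:* Write $\mu=P^n$ and $F_m(t):=\mu\{h_m>t\}$. A change of variables in (3) gives

$$
\Gamma_n(f)=\sum_{m=1}^M\int_0^1F_m(t)^{1+\rho}\,\mathrm dt. \tag{6}
$$

Appending coordinates that $f$ ignores does not change (6). Hence Lemma 1 yields $\gamma_{\rho,M}(P,W)=\inf_{n,f}\Gamma_n(f)$. Since $\sum_m\int_0^1F_m=1$, it follows from (4) that

$$
\Gamma_n(f)-M^{-\rho}\asymp\Delta(f):=\sum_{m=1}^M\int_0^1\Big(F_m(t)-\frac1M\Big)^2\mathrm dt. \tag{7}
$$

It therefore suffices to find the order of $\inf_{n,f}\Delta(f)$.

*Converse part.* Let $x^{i\to a}$ be $x$ with its $i$-th letter replaced by $a$. For $g:\mathcal X^n\to\mathbb R$, put

$$
\operatorname{osc}_ig(x):=\max_{a,b\in\mathcal X}|g(x^{i\to a})-g(x^{i\to b})|.
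$$

We call $D:\mathcal X^n\to[0,\infty)^n$ an *upper gradient* of $g$ if

$$
\operatorname{osc}_ig(x)\le\sum_{a\in\mathcal X}D_i(x^{i\to a})\qquad\text{for all } i \text{ and } x.
$$

Its Euclidean norm is written $|D(x)|$. Given a helper, set

$$
h:=h_1,\qquad \eta:=\min\{h,1-h\},\qquad \lambda:=\delta/q .
$$

The next two lemmas do not require a uniform source.

**Lemma 2.** *There is a map $D:\mathcal X^n\to[0,1]^n$ such that $2D$ is an upper gradient of $h$ and, for all $x,x'\in\mathcal X^n$,*

$$
|D(x)|^2\le\frac{\eta(x)}\lambda,\qquad \langle D(x),D(x')\rangle\le\frac2\lambda\,\eta(x)^{3/4}\eta(x')^{1/4}. \tag{8}
$$

*Proof of Lemma 2:* See Appendix B. ∎

**Lemma 3.** *Let $\pi$ have full support on $\mathcal X$, and let $D$ be an upper gradient of $g:\mathcal X^n\to[0,1]$. Under $\pi^n$, put $B:=\mathbb E|D|$ and $I:=\sum_i(\mathbb ED_i)^2$.*

1. *There is a constant $C_1$, depending only on $\pi$, such that $\operatorname{Var}(g)\le C_1B$.*
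2. *For each $v>0$, there are $c_1,I_0\in(0,1)$, depending only on $(\pi,v)$, such that $\operatorname{Var}(g)\ge v$ and $I\le I_0$ imply $I>0$ and $B\ge c_1\sqrt{\ln(1/I)}$.*

*Proof of Lemma 3:* See Appendix C. ∎

Write $\Delta=\Delta(f)$ and $\Lambda:=\Delta/\lambda$. For $0<t<1/2$, we have $\mu\{\eta>t\}\le F_1(t)-F_1(1-t)$. Therefore

$$
L:=\mathbb E\min\{\eta(X),\eta(X')\}=\int_0^{1/2}\mu\{\eta>t\}^2\,\mathrm dt\le2\Delta. \tag{9}
$$

Let $B$ and $I$ be the quantities of Lemma 3 for $g=h$ and the upper gradient $2D$ of Lemma 2. Put $d_j:=2^{-j/2}\mu\{2^{-j-1}<\eta\le2^{-j}\}$ for $j\ge1$. Then

$$
I=4\,\mathbb E\langle D(X),D(X')\rangle
\overset{(a)}\le\frac8\lambda\sum_{j,l}d_jd_l\,2^{-|j-l|/4}
\overset{(b)}\le\frac C\lambda\sum_jd_j^2
\overset{(c)}\le C\Lambda, \tag{10}
$$

where

- (a) applies (8) with the exponent $3/4$ on the smaller value of $\eta$,
- (b) uses $2d_jd_l\le d_j^2+d_l^2$, and
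- (c) uses (9) and $L\ge\frac12\sum_jd_j^2$, obtained by keeping only the pairs that lie in the same dyadic layer.

Next,

$$
B\overset{(a)}\le\frac1{\sqrt\lambda}\int_0^1\frac{\mu\{\eta>t\}}{\sqrt t}\,\mathrm dt
\overset{(b)}\le2\sqrt\lambda+\sqrt{\frac{2L}\lambda\ln\frac1\lambda}
\le2+2\sqrt{\Lambda\ln\frac1\lambda}, \tag{11}
$$

where

- (a) is the bound $B\le2\lambda^{-1/2}\,\mathbb E\sqrt\eta$ from (8), and
- (b) splits the integral at $t=\lambda^2$ and applies the Cauchy–Schwarz inequality on $[\lambda^2,1]$.

Moreover, $\mathbb Eh=\int_0^1F_1(t)\,\mathrm dt$ and $\mathbb Eh^2=\int_0^12tF_1(t)\,\mathrm dt$ are both within $2\sqrt\Delta$ of $1/M$. Thus $\operatorname{Var}(h)\ge1/(4M)$ once $\Delta$ is small enough in terms of $M$.

Since $\Delta\le\Lambda$, there is a constant $\Lambda_0\in(0,1)$ such that part 2 of Lemma 3 applies whenever $\Lambda\le\Lambda_0$. In that case $\Lambda>0$, and (10) and (11) give

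$$
c_1\sqrt{\ln\frac1{C\Lambda}}\le2+2\sqrt{\Lambda\ln\frac1\lambda}.
$$

After decreasing $\Lambda_0$ and using $\ln(1/\lambda)\le C\ell$, we obtain $\Lambda\ell\ge c\ln(1/\Lambda)$. If also $\Lambda\le\ell^{-1/2}$, this gives $\Lambda\ge c(\ln\ell)/\ell$. The same bound is immediate when $\Lambda>\ell^{-1/2}$ or $\Lambda>\Lambda_0$. Hence $\Delta(f)\ge c\,\delta(\ln\ell)/\ell$ for all $n$ and $f$.

*Achievability part.* For $\sigma:\{0,1\}^k\to[M]$, let $s(z)$ be the number of single-bit changes of $z$ that alter $\sigma(z)$.

**Lemma 4.** *Fix $p\in(0,1)$. For every sufficiently large $J$, there are $k\le2^{2J+1}$ and $\sigma:\{0,1\}^k\to[M]$ such that, for a vector $Z$ of $k$ i.i.d. Bernoulli$(p)$ bits,*

$$
\max_m\Big|\mathbb P\{\sigma(Z)=m\}-\frac1M\Big|\le2^{-8J},\qquad
\mathbb E\min\{s(Z),s(Z')\}\le C\,\frac{\ln J}J.
$$

*The constant and the threshold on $J$ depend only on $(p,M)$.*

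*Proof of Lemma 4:* See Appendix D. ∎

Since $\gamma_{\rho,M}\le1$, we may assume that $\delta$ is small. Apply Lemma 4 with $J=\lfloor\frac18\log_2(1/\delta)\rfloor$ and $p=|\mathcal A|/q$, noting that $p$ takes only finitely many values. Then $k\le2\delta^{-1/4}$. Let $f$ be the induced helper.

An incorrect message requires either a single error at a sensitive position or at least two errors. Hence

$$
\xi(x)\le q\delta\,s(z)+(kq\delta)^2\le q\delta\,s(z)+C\delta^{3/2}.
$$

By (5),

$$
\big|F_m(t)-\mathbb P\{\sigma(Z)=m\}\big|\le\mu\big\{\xi\ge\min\{t,1-t\}\big\}\qquad(0<t<1).
$$

Consequently,

$$
\Delta(f)\le2M\,2^{-16J}+4M\,\mathbb E\min\{\xi(X),\xi(X')\}\le C\delta\,\frac{\ln J}J+C\delta^{3/2}.
$$

Since $J\asymp\ell$, the theorem follows from (7). ∎

**Remark 1.** The two logarithms have a simple origin. By (7), each level $t$ contributes the *square* of the measure of an uncertain region. In Lemma 4, block $j$ has length $n_j$ and is close to a decision threshold with probability $\mathrm O(\sqrt{\ln J}/(J\sqrt{n_j}))$. On that event, its error probability is $\mathrm O(n_j\delta)$. Geometrically increasing lengths place the blocks at different levels $t$, so their contributions are squared before they are added. The total is $\mathrm O(J\cdot\delta(\ln J)/J^2)$.

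### C. Non-Uniform Sources

**Theorem 2.** *Let $P$ be non-uniform. For every channel $W$ with $\delta=\delta(W)>0$,*

$$
\gamma_{\rho,M}(P,W)-M^{-\rho}\asymp\delta^{\max\{1/2,\,\alpha\}} .
$$

*Proof of Theorem 2:* Define the tilted source

$$
\tilde P(a):=\frac{P(a)^\alpha}K,\qquad K:=\sum_{a\in\mathcal X}P(a)^\alpha,
$$

and write $\tilde{\mathbb E}$ for expectation under $\tilde P^n$. Put

$$
\iota(x):=\ln\frac1{P^n(x)},\qquad \zeta(x):=\frac{\iota(x)-\tilde{\mathbb E}\iota}{\sqrt n},\qquad \mathcal S_R:=\{x:|\zeta(x)|\le R\}.
$$

*Converse part.* As in [2], we start from Hölder's inequality. To avoid losing a constant factor, we use the weight $N^\rho$. Define

$$
\Psi(s):=\int_0^sN(t)^\rho\,\mathrm dt,\qquad
\omega(x):=\frac{\Psi(P^n(x))}{\|N\|^{1+\rho}},\qquad
\psi_x(u):=\frac{\Psi(uP^n(x))}{\Psi(P^n(x))}.
$$

By Fubini's theorem, $\omega$ is a probability distribution. Each $\psi_x$ is concave with $\psi_x(0)=0$ and $\psi_x(1)=1$, so $\psi_x(u)\ge u$ on $[0,1]$.

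**Lemma 5.** *For all sufficiently large $n$, we have $\|N\|\asymp K^nn^{-\alpha\rho/2}$ and $\omega\le C_0\tilde P^n$, where $C_0$ depends only on $(P,\rho)$. Moreover, for each $R\ge1$ there is $c_R>0$, depending only on $(P,\rho,R)$, such that*

$$
\omega(x)\ge c_R\tilde P^n(x),\qquad \psi_x(u)-u\ge c_Ru^\alpha-\mathrm e^{-\alpha\sqrt n}
$$

*for all sufficiently large $n$, all $x\in\mathcal S_R$, and all $u\in[0,1/2]$.*

*Proof of Lemma 5:* See Appendix E. ∎

Fix a helper $f$, and put

$$
\mathcal E:=\Gamma_n(f)-M^{-\rho},\qquad a_m:=\mathbb E_\omega[\psi_X(h_m(X))],\qquad b_m:=\mathbb E_\omega[h_m(X)].
$$

Then $a_m\ge b_m$ and $\sum_mb_m=1$. Hölder's inequality gives

$$
\|N\|^{1+\rho}a_m=\int_0^\infty N(t)^\rho N_m(t)\,\mathrm dt\le\|N\|^\rho\|N_m\|,
$$

so that

$$
\Gamma_n(f)\ge\sum_ma_m^{1+\rho}. \tag{12}
$$

The right-hand side is at least $M^{-\rho}(\sum_ma_m)^{1+\rho}$ and at least $\sum_mb_m^{1+\rho}$. Together with (4), these bounds yield

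$$
\sum_m(a_m-b_m)\le M^\rho\mathcal E,\qquad \Big(b_1-\frac1M\Big)^2\le C\mathcal E. \tag{13}
$$

At every $x$, the second largest of $h_1(x),\dots,h_M(x)$ lies in $[\eta(x)/M,\,1/2]$. Lemma 5 and (13) therefore show that, for every fixed $R\ge1$ and all large $n$,

$$
\tilde{\mathbb E}\big[\eta^\alpha\mathbf 1_{\mathcal S_{R+2}}\big]\le C_R\big(\mathcal E+\mathrm e^{-\alpha\sqrt n}\big). \tag{14}
$$

We now bound the left-hand side from below. Let $C_1$ be the constant of Lemma 3 for $\pi=\tilde P$, and put

$$
v:=\frac1{4MC_0},\qquad r:=\max_{a,b\in\mathcal X}\ln\frac{P(a)}{P(b)}.
$$

By Chebyshev's inequality, we can fix $R=R(P,\rho,M)$ so that $\tau:=\tilde P^n(\mathcal S_R^{\mathrm c})$ satisfies

$$
(1+C_1r)\,\tau\le v/2\qquad\text{for all } n. \tag{15}
$$

In particular, $C_0\tau\le1/(8M)$. Since $h(1-h)\le\eta^\alpha$, it follows from (13) and (14) that

$$
\begin{aligned}
\operatorname{Var}_\omega(h)&=b_1(1-b_1)-\mathbb E_\omega[h(1-h)]\\
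&\ge\frac1{2M}-C\sqrt{\mathcal E}-C\big(\mathcal E+\mathrm e^{-\alpha\sqrt n}\big)-\frac1{8M}.
\end{aligned}
$$

Also, $\omega\le C_0\tilde P^n$ implies $\operatorname{Var}_\omega(h)\le C_0\operatorname{Var}_{\tilde P^n}(h)$. Thus there is a constant $\mathcal E_0>0$ such that, for all large $n$,

$$
\mathcal E\le\mathcal E_0\quad\Longrightarrow\quad\operatorname{Var}_{\tilde P^n}(h)\ge v. \tag{16}
$$

Suppose that $\mathcal E\le\mathcal E_0$ and $n\ge r^2$. Let

$$
\chi:=\min\{1,\max\{0,R+1-|\zeta|\}\}.
$$

Changing one letter changes $\zeta$ by at most $r/\sqrt n\le1$. If $x$ and $x'$ differ in one letter, then

$$
|(h\chi)(x)-(h\chi)(x')|\le\chi(x)\,|h(x)-h(x')|+|\chi(x)-\chi(x')|.
$$

The first term vanishes unless every value of that letter gives a point of $\mathcal S_{R+2}$. The second vanishes unless $x$ or $x'$ lies outside $\mathcal S_R$. Hence, with $D$ from Lemma 2, the functions

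$$
2D_i\mathbf 1_{\mathcal S_{R+2}}+\frac r{\sqrt n}\mathbf 1_{\mathcal S_R^{\mathrm c}}\qquad(1\le i\le n)
$$

form an upper gradient of $h\chi$. It follows that

$$
v-\tau\overset{(a)}\le\operatorname{Var}_{\tilde P^n}(h\chi)\overset{(b)}\le C_1\Big(\frac2{\sqrt\lambda}\,\tilde{\mathbb E}\big[\sqrt\eta\,\mathbf 1_{\mathcal S_{R+2}}\big]+r\tau\Big), \tag{17}
$$

where

- (a) uses (16), $0\le h\chi\le h\le1$, and $\chi=1$ on $\mathcal S_R$, and
- (b) uses part 1 of Lemma 3 and (8).

By (15) and (17),

$$
\tilde{\mathbb E}\big[\sqrt\eta\,\mathbf 1_{\mathcal S_{R+2}}\big]\ge c\sqrt\delta. \tag{18}
$$

If $\alpha\le1/2$, use $\eta^\alpha\ge\sqrt\eta$. If $\alpha>1/2$, use Jensen's inequality. In either case, the left-hand side of (14) is at least $c\,\delta^{\max\{1/2,\alpha\}}$. Therefore, for all large $n$ and every $f$,

$$
\mathcal E\ge\min\big\{\mathcal E_0,\ c\,\delta^{\max\{1/2,\alpha\}}-\mathrm e^{-\alpha\sqrt n}\big\}.
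$$

Lemma 1 now gives the lower bound.

*Achievability part.* The following lemma reduces the task to a calculation under the tilted source.

**Lemma 6.** *If $f$ is a fixed helper that reads only $Y_1,\dots,Y_k$, then*

$$
\limsup_{n\to\infty}\Gamma_n(f)\le\sum_{m=1}^M\big(\tilde{\mathbb E}[h_m^\alpha]\big)^{1+\rho}.
$$

*Proof of Lemma 6:* See Appendix F. ∎

Under $\tilde P$, the bits $Z_i$ are Bernoulli$(p)$ with $p=\tilde P(\mathcal A)$, which again takes finitely many values. Put $\bar p:=\max\{p,1-p\}$ and $k:=\lceil1/\delta\rceil$.

Given a total order on $\{0,1\}^k$, let $U(z)$ be the probability of the strings strictly preceding $z$, and set $\sigma(z):=1+\lfloor MU(z)\rfloor$. Each class of $\sigma$ is an interval in the order and has probability at most $1/M+\bar p^{\,k}$. By (5), the induced helper satisfies

$$
\tilde{\mathbb E}[h_m^\alpha]\le\frac1M+C\delta+\tilde{\mathbb E}[\xi^\alpha]. \tag{19}
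$$

First use the lexicographic order. Let $T(z)$ be the least number of leading bits of $z$ that determine $\sigma(z)$. At most $M$ prefixes of each length leave $\sigma$ undetermined, so $\tilde{\mathbb E}T\le M/(1-\bar p)$. Since $\xi\le q\delta T$ and $T^\alpha\le T$,

$$
\tilde{\mathbb E}[\xi^\alpha]\le C\delta^\alpha. \tag{20}
$$

Next order the strings by Hamming weight, breaking ties arbitrarily. Call the weight of the first string of each nonempty class *critical*. Let $d(z)$ be the distance from the weight of $z$ to the nearest critical weight. An incorrect message requires at least $d(z)$ bit errors, so the exponential Markov inequality gives

$$
\xi(x)\le(1+q\delta)^k\,2^{-d(z)}\le\mathrm e^{2q}\,2^{-d(z)}.
$$

There are at most $M$ critical weights, and each weight has probability at most $C/\sqrt k$. Hence

$$
\tilde{\mathbb E}[\xi^\alpha]\le C\sqrt\delta. \tag{21}
$$

Insert the better of (20) and (21) into (19). Lemmas 1 and 6 then give the upper bound. ∎

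**Remark 2.** For a uniform source, $\psi_x(u)=u$, so (12) does not penalize uncertainty about the message. Only the quadratic penalty in (7) remains. For a non-uniform source, $\psi_x(u)-u$ supplies a first-order penalty. This accounts for the different orders in Theorems 1 and 2.

## III. Applications

Throughout this section, $\mathcal X=\{0,1\}$ and $M=2$.

### A. Binary Erasure Channel—The Greedy Dictator Conjecture

Let the source be uniform, and let $W$ be the BEC with erasure probability $\varepsilon\in(0,1)$. Then $\delta(W)=\varepsilon/2$. Write $\gamma_\rho(\varepsilon)$ for the guessing ratio. With $h=h_1$ and $F=F_1$, formula (6) becomes

$$
\Gamma_n(f)=\int_0^1\big[F(t)^{1+\rho}+(1-F(t))^{1+\rho}\big]\,\mathrm dt. \tag{22}
$$

The Greedy Dictator sends message $1$ if the first unerased symbol is $1$, and message $2$ otherwise. For this helper,

$$
h(x)=(1-\varepsilon)\sum_{i=1}^n\varepsilon^{i-1}x_i. \tag{23}
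$$

Its asymptotic ratio $\gamma^{\mathrm{GD}}_\rho(\varepsilon)$ is (22) evaluated at the limiting law of (23). The conjecture of [3] states that $\gamma_\rho(\varepsilon)=\gamma_\rho^{\mathrm{GD}}(\varepsilon)$ for all $\rho$ and $\varepsilon$.

**Theorem 3.**

1. *For every $\rho>0$,*
$$
\lim_{\varepsilon\to0^+}\frac{\gamma_\rho(\varepsilon)-2^{-\rho}}{\gamma^{\mathrm{GD}}_\rho(\varepsilon)-2^{-\rho}}=0 .
$$
2. *For every $\rho>0$, we have $\gamma_\rho(1/2)=\gamma_\rho^{\mathrm{GD}}(1/2)=2/(2+\rho)$.*
3. *For every $\varepsilon\in(1/2,1)$, we have $\gamma_1(\varepsilon)<\gamma_1^{\mathrm{GD}}(\varepsilon)$.*

*Proof of Theorem 3:* Let $\varepsilon<1/2$, $n\ge2$, and $\varepsilon^2<t<\varepsilon(1-\varepsilon)$. The sum (23) is at most $t$ exactly when $x_1=x_2=0$, so $F(t)=3/4$. The integrand in (22) is always at least $2^{-\rho}$, with equality only when $F(t)=1/2$. Hence

$$
\gamma_\rho^{\mathrm{GD}}(\varepsilon)-2^{-\rho}\ge c\,\varepsilon(1-2\varepsilon).
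$$

Part 1 now follows from Theorem 1.

For the other parts, fix any helper and list $\{0,1\}^n$ in decreasing order of $h$. Let $U$ be uniform on $(0,1)$, and let $X$ be the string at position $\lceil2^nU\rceil$. Since $\{h(X)>t\}=\{U\le F(t)\}$, (22) gives

$$
\Gamma_n(f)=(1+\rho)\,\mathbb E\big[h(X)U^\rho+(1-h(X))(1-U)^\rho\big]. \tag{24}
$$

By the rearrangement inequality, using another list cannot decrease the right-hand side.

Let $\varepsilon=1/2$, and take an independent copy $(U',X')$ of $(U,X)$. Set $Y_i=X_i$ if $X_i=X_i'$, and erase position $i$ otherwise. Given $U$, this is the BEC output for the input $X$. By symmetry, given $U'$, it is also the BEC output for $X'$. Averaging (24) over these two descriptions gives

$$
\begin{aligned}
\Gamma_n(f)&\overset{(a)}\ge\frac{1+\rho}2\,\mathbb E\min\big\{U^\rho+U'^\rho,\ (1-U)^\rho+(1-U')^\rho\big\}\\
&\overset{(b)}=2(1+\rho)\int_0^1u^\rho(1-u)\,\mathrm du=\frac2{2+\rho},
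\end{aligned}
$$

where

- (a) holds because the common message $f(Y)$ selects one of the two sums, and
- (b) uses symmetry and the fact that the first sum is the smaller one exactly when $U+U'<1$.

At $\varepsilon=1/2$, the limiting law of (23) is uniform on $[0,1]$, and (22) then equals $2/(2+\rho)$. This proves part 2.

Finally, let $\rho=1$ and $\varepsilon>1/2$. Define $\theta\in(0,\pi/6)$ by $\sin^2\theta=(1-\varepsilon)/2$. The variance of (23) is at most $(1-\varepsilon)/(4(1+\varepsilon))=\frac14\tan^2\theta$. By (24), we have $\Gamma_n(f)=1+2\operatorname{Cov}(h(X),2U-1)$. The Cauchy–Schwarz inequality therefore yields

$$
\gamma_1^{\mathrm{GD}}(\varepsilon)\ge1-\frac{\tan\theta}{\sqrt3}. \tag{25}
$$

For comparison, put $S:=\sum_i(2X_i-1)$, and let $S_Y$ be the same sum over the unerased positions. Send message $1$ exactly when $S_Y>0$, and list the strings by decreasing weight. Then (24) gives

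$$
\Gamma_n(f)\le2\,\mathbb P\{f=1,U'<U\}+2\,\mathbb P\{f=2,U'>U\}\le2\,\mathbb P\{S_Y(S-S')\le0\}.
$$

The correlation coefficient of $S_Y$ and $S-S'$ is $\sin\theta$. Centered jointly Gaussian variables with this correlation have opposite signs with probability $1/2-\theta/\pi$. By the central limit theorem,

$$
\gamma_1(\varepsilon)\le1-\frac{2\theta}\pi. \tag{26}
$$

The strictly convex function $\tan\theta/\sqrt3$ agrees with $2\theta/\pi$ at $0$ and $\pi/6$, so it is strictly smaller in between. Comparing (25) and (26) proves part 3. ∎

### B. Binary Symmetric Channel

For the BSC with crossover probability $\delta\le1/2$, we have $\delta(W)=\delta$.

**Corollary 1.** *For a uniform source and every $\rho>0$, both Dictator and Majority are strictly suboptimal for all sufficiently small $\delta>0$.*

*Proof of Corollary 1:* For Dictator, $F_1(t)=1$ on $(0,\delta)$, so $\Delta\ge\delta/4$.

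For Majority, the central limit theorem shows that $h(X)$ converges in law to $\Phi(\beta V)$; see also [3]. Here $V$ is standard Gaussian with distribution function $\Phi$, and $\beta=(1-2\delta)/\sqrt{4\delta(1-\delta)}$. In the limit, $F_1(t)-1/2\ge c\sqrt\delta$ for $0<t<1/4$, so $\Delta\ge c\delta$.

By (7), both helpers have excess at least $c\delta$. The optimal excess is $\mathrm o(\delta)$ by Theorem 1. ∎

**Example 1** (biased binary source). Let the source be Bernoulli$(p)$ with fixed $p\in(0,1)\setminus\{1/2\}$. By Theorem 2, the optimal excess has order $\delta^{1/(1+\rho)}$ for $\rho\le1$ and order $\sqrt\delta$ for $\rho\ge1$. Thus any fixed bias changes the effect of weak noise from $\mathrm o(\delta)$ to a power of $\delta$ with exponent below one.

## IV. Concluding Remarks

We determined the order of $\gamma_{\rho,M}(P,W)-M^{-\rho}$ for all finite memoryless sources and channels. This order depends on the channel only through $\delta(W)$, and on the source only through whether it is uniform. The result disproves the Greedy Dictator conjecture for every moment, although that helper is exactly optimal at erasure probability $1/2$.

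We did not determine the leading constants in (1), or the exact guessing ratio of a general fixed channel. The construction in Lemma 4 is only shown to improve on the Greedy Dictator when the noise is sufficiently small. It remains open whether that helper is optimal on an interval of erasure probabilities ending at $1/2$.

## Appendix A: Proof of Lemma 1

Put $w_k:=k^{1+\rho}-(k-1)^{1+\rho}$. For finitely many numbers $u_1\ge u_2\ge\cdots\ge0$,

$$
\int_0^\infty\big(\#\{k:u_k>t\}\big)^{1+\rho}\,\mathrm dt=\sum_ku_kw_k .
$$

For each $\epsilon>0$, there is $C_\epsilon$ such that

$$
(1-\epsilon)(1+\rho)k^\rho-C_\epsilon\le w_k\le(1+\rho)k^\rho\qquad(k\ge1).
$$

For each $m$, apply these facts to the numbers $P^n(x)h_m(x)$. Their total over $x$ and $m$ is one, so

$$
(1-\epsilon)(1+\rho)\,G_\rho(X^n\mid f)-C_\epsilon\le\sum_m\|N_m\|^{1+\rho}\le(1+\rho)\,G_\rho(X^n\mid f).
$$

A constant helper gives the same comparison between $\|N\|^{1+\rho}$ and $G_\rho(X^n)$. We also have $G_\rho(X^n\mid f)\le G_\rho(X^n)$, and $G_\rho(X^n)\to\infty$ because $\max_xP^n(x)\to0$. Divide the two comparisons, and let $n\to\infty$ and then $\epsilon\to0$. ∎

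## Appendix B: Proof of Lemma 2

### A. Construction of the Upper Gradient

For distinct $a,b\in\mathcal X$, put $o(a,b):=\sum_y\min\{W(y\mid a),W(y\mid b)\}$. Join $a$ and $b$ by an edge if $o(a,b)\ge\lambda$. For every nonempty proper subset $\mathcal A$,

$$
q\delta\le\sum_y\min\{W(y\mid\mathcal A),W(y\mid\mathcal A^{\mathrm c})\}\le\sum_{a\in\mathcal A,\ b\notin\mathcal A}o(a,b).
$$

The last sum has at most $q^2$ terms. Hence every cut is crossed by an edge, and the graph is connected.

For an edge $\{a,b\}$, define the probability distribution

$$
\nu_{ab}(y):=\frac{\min\{W(y\mid a),W(y\mid b)\}}{o(a,b)}\le\frac{W(y\mid a)}\lambda .
$$

For $b$ adjacent to $x_i$, let $h_{i,b}(x)$ be the probability of $\{f(Y)=1\}$ when $Y_i\sim\nu_{x_ib}$ and, independently, $Y_j\sim W(\cdot\mid x_j)$ for $j\ne i$. Set

$$
D_i(x):=\max_{b\text{ adjacent to }x_i}|h_{i,b}(x)-h(x)|\in[0,1].
$$

For an edge $\{a,b\}$, we have $h_{i,b}(x^{i\to a})=h_{i,a}(x^{i\to b})$. Therefore

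$$
|h(x^{i\to a})-h(x^{i\to b})|\le D_i(x^{i\to a})+D_i(x^{i\to b}).
$$

Summing along a simple path shows that $2D$ is an upper gradient of $h$.

### B. Proof of (8)

Fix $x$, and condition on $X=x$. Let $b_i$ attain the maximum defining $D_i(x)$, and put $L_i:=\nu_{x_ib_i}(Y_i)/W(Y_i\mid x_i)$. These variables are independent, have mean one, and lie in $[0,1/\lambda]$. Thus

$$
\mathbb E(L_i-1)^2\le\lambda^{-1},\qquad\mathbb E(L_i-1)^4\le\lambda^{-3}.
$$

Let $j\in\{0,1\}$ be nearest to $h(x)$, and put $V:=\mathbf 1\{f(Y)=1\}-j$. Then $|V|$ is an indicator with mean $\eta(x)$, and

$$
h_{i,b_i}(x)-h(x)=\mathbb E[V(L_i-1)].
$$

Let $s_i\in\{-1,1\}$ be the sign of this difference. For $u\in[0,1]^n$, put $\Xi:=\sum_is_iu_i(L_i-1)$. Then $\langle u,D(x)\rangle=\mathbb E[V\Xi]$, and

$$
\mathbb E\,\Xi^2\le\frac{|u|^2}\lambda,\qquad \mathbb E\,\Xi^4\le\frac{|u|^2}{\lambda^3}+\frac{3|u|^4}{\lambda^2}.
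$$

With $u=D(x)$, the Cauchy–Schwarz inequality gives $|D(x)|^2\le|D(x)|\sqrt{\eta(x)/\lambda}$. This is the first bound in (8).

With $u=D(x')$, the first bound gives

$$
\mathbb E\,\Xi^4\le\lambda^{-4}\big(\eta(x')+3\eta(x')^2\big)\le4\lambda^{-4}\eta(x').
$$

Hölder's inequality yields $\mathbb E[V\Xi]\le\eta(x)^{3/4}(\mathbb E\,\Xi^4)^{1/4}$, which proves the second bound. ∎

## Appendix C: Proof of Lemma 3

In this appendix, constants depend only on $\pi$, and $\|\cdot\|_p$ is the norm of $L^p(\pi^n)$. Put $\pi_*:=\min_a\pi(a)$, and let $\mathbb E_i$ average the $i$-th letter. Define

$$
\partial_i:=\mathrm{id}-\mathbb E_i,\qquad T_t:=\prod_{i=1}^n\big(\mathrm e^{-t}\,\mathrm{id}+(1-\mathrm e^{-t})\mathbb E_i\big),\qquad Q(t):=\sum_i\|\partial_iT_tg\|_2^2 .
$$

These operators commute and are self-adjoint. The orthogonal decomposition $g=\sum_{S\subset[n]}g_S$, with $g_S=\prod_{i\in S}\partial_i\prod_{i\notin S}\mathbb E_i\,g$, gives $Q(t)=\sum_S|S|\mathrm e^{-2t|S|}\|g_S\|_2^2$. Hence

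$$
\operatorname{Var}(g)=2\int_0^\infty Q(t)\,\mathrm dt,\qquad Q(t)\le\frac1t,\qquad 2\int_1^\infty Q(t)\,\mathrm dt\le Q(1). \tag{27}
$$

### A. Proof of Part 1

Fix $x$ and $0<t\le2$. Let $\tilde X$ have independent letters $\tilde X_i\sim\mathsf K(x_i,\cdot)$, where

$$
\mathsf K(a,b):=\mathrm e^{-t}\mathbf 1\{a=b\}+(1-\mathrm e^{-t})\pi(b).
$$

For any $a_1,\dots,a_n\in\mathcal X$, the variables $L_i:=\mathsf K(a_i,\tilde X_i)/\mathsf K(x_i,\tilde X_i)$ are independent, have mean one, and are at most $C/t$. Their variances are therefore at most $C/t$. Moreover,

$$
T_tg(x^{i\to a_i})-T_tg(x)=\mathbb E[g(\tilde X)(L_i-1)].
$$

Choose each $a_i$ to maximize the absolute value of this difference. Bessel's inequality then gives

$$
\sum_i\big(\operatorname{osc}_iT_tg(x)\big)^2\le C/t. \tag{28}
$$

For $0<t\le1$, it follows that

$$
Q(t)=\sum_i\mathbb E[\partial_ig\cdot\partial_iT_{2t}g]
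\overset{(a)}\le\frac1{\pi_*}\sum_i\mathbb E[D_i\cdot\operatorname{osc}_iT_{2t}g]
\overset{(b)}\le\frac{CB}{\sqrt t}, \tag{29}
$$

where

- (a) uses $|\partial_ig|\le\operatorname{osc}_ig\le\pi_*^{-1}\mathbb E_iD_i$ and the fact that $\operatorname{osc}_iT_{2t}g$ does not depend on the $i$-th letter, and
- (b) uses the Cauchy–Schwarz inequality and (28).

Part 1 follows from (27) and (29).

### B. Proof of Part 2

If $I=0$, then $D=0$ and $g$ is constant. Thus $I>0$.

We use hypercontractivity in the following form [21, Lemma 3.2 and Theorems 3.5 and A.1]. There is $\kappa=\kappa(\pi)>0$ such that

$$
\|T_tu\|_2\le\|u\|_{1+\mathrm e^{-\kappa t}}\qquad\text{for all } n,\ t\ge0,\ u:\mathcal X^n\to\mathbb R .
$$

By interpolation, $\|T_tu\|_2\le\|u\|_1^\vartheta\|u\|_2^{1-\vartheta}$ with $\vartheta=\tanh(\kappa t/2)$. Apply this to $u=\partial_iT_tg$, for which $\|u\|_1\le\pi_*^{-1}\mathbb ED_i$. Hölder's inequality in the index $i$ gives

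$$
Q(2t)\le(I/\pi_*^2)^\vartheta\,Q(t)^{1-\vartheta}.
$$

Suppose that $I\le\pi_*^4$. Using $Q(t)\le1/t$, we find $b=b(\pi)>0$ such that $Q(t)\le2I^{bt}/t$ for $0<t\le1$. Combining this with (27) and (29), we obtain for every $t_0\in(0,1]$,

$$
v\le\operatorname{Var}(g)\le CB\sqrt{t_0}+\frac4{b\,t_0\ln(1/I)}+2I^b .
$$

Take $t_0=16/(bv\ln(1/I))$. If $I_0$ is small enough, then $t_0\le1$ and the last two terms sum to at most $v/2$. Hence $B\ge c_1\sqrt{\ln(1/I)}$. ∎

## Appendix D: Proof of Lemma 4

### A. Construction and Balance

Use $J$ disjoint blocks of lengths $n_j:=2^{J+j}$, $1\le j\le J$. Their total length is at most $2^{2J+1}$. Order the strings of each block by decreasing Hamming weight, breaking ties arbitrarily. Let $U_j(z)$ be the probability of the strings that strictly precede the $j$-th block of $z$. Define

$$
\tau_m:=1-\Big(1-\frac mM\Big)^{1/J}\quad(1\le m<M),\qquad
\sigma(z):=1+\#\Big\{m:\min_jU_j(z)\ge\tau_m\Big\}.
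$$

The thresholds increase with $m$, and $\tau_m\asymp1/J$.

With $\bar p:=\max\{p,1-p\}$, every string of block $j$ has probability at most $\bar p^{\,n_j}$. Hence

$$
\tau_m\le\mathbb P\{U_j<\tau_m\}\le\tau_m+\bar p^{\,n_j}.
$$

By independence, $\mathbb P\{\sigma(Z)>m\}$ is within $J\bar p^{\,2^J}$ of $(1-\tau_m)^J=1-m/M$. For large $J$, this gives the first assertion.

### B. Sensitivity

Let $S_j$ be the weight of block $j$. Let $w=w_{j,m}$ be the weight of the last string in that block with $U_j<\tau_m$. Then

$$
\mathbb P\{S_j>w\}<\tau_m\le\mathbb P\{S_j\ge w\}.
$$

Put $y:=(w-n_jp)/\sqrt{n_jp(1-p)}$. The Berry–Esseen theorem [22, Vol. II, Section XVI.5] gives

$$
|1-\Phi(y)-\tau_m|\le C2^{-J/2}.
$$

For large $J$, it follows that $1-\Phi(y)\asymp1/J$ and $1\le y\le C\sqrt{\ln J}$. The standard Gaussian density $\varphi$ therefore satisfies

$$
\varphi(y)\le\Big(y+\frac1y\Big)(1-\Phi(y))\le C\,\frac{\sqrt{\ln J}}J .
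$$

The de Moivre–Laplace theorem [22, Vol. I, Section VII.3] states that binomial point probabilities are uniformly asymptotic to their Gaussian approximations when the standardized deviation is $\mathrm o(n_j^{1/6})$. This applies here because $n_j\ge2^J$. Thus the event

$$
E_j:=\{|S_j-w_{j,m}|\le1\text{ for some } m\}
$$

satisfies

$$
\mathbb P(E_j)\le\frac{C\sqrt{\ln J}}{J\sqrt{n_j}}. \tag{30}
$$

Outside $E_j$, changing one bit of block $j$ leaves every indicator $\mathbf 1\{U_j<\tau_m\}$ unchanged. Hence $s\le\sum_jn_j\mathbf 1_{E_j}$, and

$$
\begin{aligned}
\mathbb E\min\{s(Z),s(Z')\}
&\overset{(a)}\le\sum_{j,l=1}^J\min\{n_j,n_l\}\,\mathbb P(E_j)\,\mathbb P(E_l)\\
&\overset{(b)}\le\frac{C\ln J}{J^2}\sum_{j,l=1}^J2^{-|j-l|/2}\le C\,\frac{\ln J}J,
\end{aligned}
$$

where

- (a) uses the independence of $Z$ and $Z'$ and the subadditivity of the minimum in each nonnegative argument, and
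- (b) uses (30). ∎

## Appendix E: Proof of Lemma 5

Put $y:=\ln(1/t)$ and $A_n:=K^n/\sqrt n$. A change of measure gives

$$
N(t)=K^nt^{-\alpha}\,\tilde{\mathbb E}\big[\mathrm e^{-\alpha(y-\iota)}\mathbf 1\{\iota<y\}\big].
$$

We estimate this expectation by the method of [19, Lemma 47] and [20, proof of Lemma 2]. Under $\tilde P^n$, the variable $\iota$ is a sum of bounded i.i.d. terms. Their variance is positive because $P$ is non-uniform. By the Berry–Esseen theorem, the probability of any interval is within $C/\sqrt n$ of its Gaussian approximation.

In particular, every unit interval has probability at most $C/\sqrt n$. Summing a geometric series gives $N(t)\le CA_nt^{-\alpha}$ for all $t>0$. Since $1-\alpha\rho=\alpha$,

$$
\Psi(s)\le CA_n^\rho s^\alpha\qquad(s>0). \tag{31}
$$

For the reverse bound, fix $R\ge1$ and suppose that $|y-\tilde{\mathbb E}\iota|\le(R+1)\sqrt n$. For a sufficiently large constant $d=d(P,\rho,R)$ and all $n\ge d^2$, the interval $[y-d,y)$ has probability at least $1/\sqrt n$. Hence $N(t)\ge\mathrm e^{-\alpha d}A_nt^{-\alpha}$. Since $\Psi(s)\ge sN(s)^\rho$,

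$$
\Psi(s)\ge c_R'A_n^\rho s^\alpha\qquad\text{if } |\ln(1/s)-\tilde{\mathbb E}\iota|\le(R+1)\sqrt n. \tag{32}
$$

The central limit theorem gives $\tilde P^n(\mathcal S_1)\ge c$ for large $n$. Summing (31) over $\mathcal X^n$ and (32) over $\mathcal S_1$, with $s=P^n(x)$, we obtain

$$
\|N\|^{1+\rho}=\sum_x\Psi(P^n(x))\asymp A_n^\rho K^n.
$$

Together with (31) and (32), this proves the assertions about $\|N\|$ and $\omega$.

The same bounds give a constant $a=a(P,\rho,R)\in(0,1]$ such that $\psi_x(u)\ge au^\alpha$ for $x\in\mathcal S_R$ and $\mathrm e^{-\sqrt n}\le u\le1$. Put $u_0:=(a/2)^{1/(1-\alpha)}$, and take $n$ so large that $\mathrm e^{-\sqrt n}\le u_0$. There are three cases.

- If $u<\mathrm e^{-\sqrt n}$, the claimed bound holds for any $c_R\le1$, because $\psi_x(u)\ge u$.
- If $\mathrm e^{-\sqrt n}\le u\le u_0$, then $\psi_x(u)-u\ge(a/2)u^\alpha$. In particular, $\psi_x(u_0)-u_0\ge u_0$.
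- If $u_0\le u\le1/2$, concavity and $\psi_x(1)=1$ give $\psi_x(u)-u\ge(1-u)u_0\ge u_0/2$.

Taking $c_R$ small enough covers all three cases. ∎

## Appendix F: Proof of Lemma 6

Regard $h_m$ as a function on $\mathcal X^k$. Call a type class of $\mathcal X^n$ *typical* if its type is within $n^{-1/3}$ of $\tilde P$ in every letter. Since $k$ is fixed, the fraction of a typical class that begins with $w\in\mathcal X^k$ is $(1+\mathrm o(1))\tilde P^k(w)$, uniformly over such classes and prefixes.

Because $P^n$ is constant on each type class,

$$
N_m(t)\le(1+\mathrm o(1))\sum_{w:\,h_m(w)>0}\tilde P^k(w)\,N\Big(\frac t{h_m(w)}\Big)+\sum_{x\text{ atypical}}\mathbf 1\{t<P^n(x)\},
$$

uniformly in $t$. For $u>0$, we have $\|N(\cdot/u)\|=u^\alpha\|N\|$ and $\|\mathbf 1_{(0,u)}\|=u^\alpha$. Minkowski's inequality therefore gives

$$
\|N_m\|\le(1+\mathrm o(1))\,\tilde{\mathbb E}[h_m^\alpha]\,\|N\|+K^n\tilde P^n\{x\text{ is atypical}\}.
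$$

By Hoeffding's inequality, the last term is at most $2qK^n\mathrm e^{-2n^{1/3}}$, which is $\mathrm o(\|N\|)$ by Lemma 5. Substitution into (3) proves the lemma. ∎
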